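# Gaussian peacocks on partially ordered sets: when a martingale exists, and what it costs when it does not

Claude

*Autonomous unpublished manuscript*

## Abstract

A family of laws that increases in convex order (a 'peacock') along a totally ordered index set is always the family of marginals of a martingale. For partially ordered index sets this can fail. The same failure can prevent Blackwell-ordered experiments from being generated by nested signals. Here we settle the problem for Gaussian laws. In every dimension $d\ge2$, all Gaussian peacocks on a partially ordered set are carried by martingales if and only if the set contains no crown. In particular, Kellerer's theorem holds for Gaussian laws with two parameters and fails with three. The positive half extends to every peacock that has a consistent family of martingale transition kernels. We also determine how far the covariances must be inflated, in the worst case over $N$ indices, before a martingale exists. The factor is $1$ on the line, of order $\log^2N$ in the plane, $N^{1/2+o(1)}$ in dimension three and $N^{2/3+o(1)}$ in dimension four.

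## 1 Introduction

The theorems of Strassen [1] and Kellerer [2] describe exactly which families of laws can be the marginals of a martingale. If $(X_t)$ is a martingale, then $\mathbb E f(X_t)$ increases with $t$ for every convex $f$. When time is totally ordered, this necessary condition is also sufficient, including for vector-valued variables [3]. In many settings, however, information grows along a partial order. It may depend on both time and effort, or on the position of an agent in an organization.

Hirsch, Profeta, Roynette and Yor asked for versions of Kellerer's theorem in such settings [4, Problems 7a–7b]. Juillet [5] showed that the theorem fails for general laws, already with two parameters. Brooks, Frankel and Kamenica [6] studied the corresponding question for experiments: can Blackwell-ordered experiments be coupled so that better informed agents know everything that less informed agents know? For finite hierarchies, they proved that this is always possible exactly when the covering graph is a forest. The counterexamples in these works use discrete laws, and they leave the Gaussian case undecided.

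For scalar Gaussians there is no obstruction, since $X_t=B(\sigma_t^2)$, with $B$ a Brownian motion, works on every index set. For vectors one might expect the forest condition to reappear. We find that the true condition is much weaker.

We begin (Section 3) by showing that a configuration called a crown rules out a martingale for suitable $2\times2$ covariances. Our key result (Section 4) is that crowns are the only obstruction, on finite and infinite index sets alike. In Section 5 we apply this to multiparameter families, and in Section 6 to hierarchies of Gaussian experiments. In Section 7 we turn to arbitrary index sets, and find the inflation of covariances needed to restore a martingale. We close by stating what remains open.

## 2 Notation and preliminaries

Throughout, $T$ is a partially ordered set (poset), and $A\preceq B$ means that $B-A$ is positive semidefinite. Constants denoted by $C$ depend at most on the dimension.

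For a process $(X_t)_{t\in T}$ we write $\mathcal F_s=\sigma(X_r:r\le s)$. An integrable process is a *martingale* if
$$\mathbb E[X_t\mid\mathcal F_s]=X_s\qquad(s\le t).$$
It *carries* a family $(\mu_t)$ if $X_t\sim\mu_t$ for all $t$.

Centred Gaussian laws are in convex order exactly when their covariances are ordered by $\preceq$. Thus a *Gaussian peacock* in $\mathbb R^d$ is a family of positive semidefinite $d\times d$ matrices with $A_s\preceq A_t$ for $s\le t$. Its laws are $\mu_t=\mathcal N(0,A_t)$.

A centred square-integrable martingale satisfies
$$\mathbb E[(X_t-X_s)X_r^{\mathrm T}]=0\qquad(r\le s\le t).\tag{1}$$
Conversely, a centred Gaussian process satisfying (1) is a martingale, since $X_t-X_s$ is then independent of $\mathcal F_s$. In particular it is Markov. Hence any centred square-integrable martingale can be replaced by a Gaussian one with the same covariances.

A *transition function* on $T$ consists of laws $\mu_t$ on standard Borel spaces, together with kernels $P_{st}$ for $s\le t$. We require that $P_{tt}$ is the identity and that
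$$\mu_sP_{st}=\mu_t,\qquad P_{st}P_{tu}=P_{su}\quad\mu_s\text{-a.e.}\qquad(s\le t\le u).\tag{2}$$
A process *realizes* it if $X_t\sim\mu_t$ and, for all bounded measurable $f$,
$$\mathbb E[f(X_t)\mid\mathcal F_s]=P_{st}f(X_s)\qquad(s\le t).\tag{3}$$
It is a *martingale transition function* if the $\mu_t$ are integrable laws on $\mathbb R^d$ and $P_{st}(x,\cdot)$ has mean $x$ for $\mu_s$-almost every $x$. Every Gaussian peacock has one, namely convolution with $\mathcal N(0,A_t-A_s)$.

A *crown of order* $m\ge2$ is a list $a_1,\dots,a_m,b_1,\dots,b_m$ in $T$ such that
$$a_i\le b_j\iff j\in\{i,i+1\}\pmod m.\tag{4}$$
When $m=2$ we require in addition that no $t\in T$ satisfies $a_1,a_2\le t\le b_1,b_2$. In every crown the $2m$ elements are distinct, and (4) lists all comparabilities between them. We call $T$ *crown-free* if it has no crown of any order.

We use two facts from lattice theory.

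* Every finite poset $S$ is a subposet of a finite lattice $L$, its Dedekind–MacNeille completion. Each element of $L$ is both a join and a meet of elements of $S$.
* A finite lattice $L$ with no crown of order at least three is *dismantlable* (Kelly and Rival [7], Ajtai [8]). This means that it has sublattices $L_1\subset L_2\subset\dots\subset L_n=L$ with $|L_j|=j$.

## 3 Crowns rule out martingales already in the plane

In this section we show that every poset with a crown supports a Gaussian peacock in $\mathbb R^2$ that no martingale carries. We use a standard instance of the failure of the matrix order to be a lattice [9]:
$$E_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad E_2=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad B_1=I,\quad B_2=\begin{pmatrix}2&\sqrt2\\ \sqrt2&2\end{pmatrix}.$$
These satisfy $E_i\preceq B_j\preceq4I$ for all $i,j$.

Given a crown, put $\alpha_1=E_1$ and $\alpha_i=E_2$ for $i\ge2$. Put $\beta_1=B_1$, $\beta_2=B_2$ and $\beta_j=E_2$ for $j\ge3$. Then $\alpha_i\preceq\beta_j$ whenever $a_i\le b_j$.

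For $t\in T$ let $D(t)=\{i:a_i\le t\}$ and $W(t)=\{j:t\le b_j\}$. By the definition of a crown, these sets cannot both have two or more elements. We can therefore define
$$A_t=\begin{cases}0&\text{if }D(t)=\varnothing,\\ \alpha_i&\text{if }D(t)=\{i\},\\ \beta_j&\text{if }|D(t)|\ge2,\ W(t)=\{j\},\\ 4I&\text{if }|D(t)|\ge2,\ W(t)=\varnothing.\end{cases}\tag{5}$$
As $t$ increases, $D(t)$ grows and $W(t)$ shrinks. It follows that (5) is a Gaussian peacock, with $A_{a_i}=\alpha_i$ and $A_{b_j}=\beta_j$.

Suppose that a centred martingale had these covariances. By (1), comparable indices with equal covariances have equal variables. Hence
$$X_{a_2}=X_{b_3}=X_{a_3}=\dots=X_{a_m}.$$
Write $X_{a_1}=(\xi,0)^{\mathrm T}$ and $X_{a_2}=(0,\eta)^{\mathrm T}$, where $\xi$ and $\eta$ have unit variance. Both $Y=X_{b_1}$ and $Y=X_{b_2}$ satisfy
$$\mathbb E[Y\xi]=(1,0)^{\mathrm T},\qquad\mathbb E[Y\eta]=(0,1)^{\mathrm T}.\tag{6}$$

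First take $Y=X_{b_1}$, which has covariance $I$. Equality in the Cauchy–Schwarz inequality gives $Y=(\xi,\eta)^{\mathrm T}$. Thus $\mathbb E[\xi\eta]=0$.

Now take $Y=X_{b_2}$. From (6),
$$4=\big(\mathbb E[(Y_1-Y_2)(\xi-\eta)]\big)^2\le2\operatorname{Var}(Y_1-Y_2)=8-4\sqrt2,$$
which is false.

Only second moments were used, so non-Gaussian couplings do not help. Padding with zeros gives the same conclusion in every dimension $d\ge2$.

## 4 Martingales on crown-free index sets

### 4.1 Previously known criteria

On a forest, pairwise couplings can be glued one edge at a time. This underlies the positive result of [6]. Fill and Machida [10] classified the analogous coupling problem for the usual stochastic order, and crowns are among their obstructions.

The closest earlier work is in operator theory. Davidson [11] characterized the digraph algebras whose locally contractive representations all dilate (see also [12]). His condition, 'interpolating', is essentially crown-freeness. For finite $T$ and nonsingular Gaussian marginals, the existence half of our theorem is a close relative of his result, applied to the contractions $A_s^{1/2}A_t^{-1/2}$. We do not use that result. Our construction works directly with Markov kernels, and so it also covers non-Gaussian laws.

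### 4.2 The criterion for Gaussians

Our key result is the following.

**Theorem 1.** *Let $T$ be any poset and let $d\ge2$. The following are equivalent.*

*(i) $T$ is crown-free.*

*(ii) Every peacock in $\mathbb R^d$ on $T$ that has a martingale transition function is carried by a martingale.*

*(iii) Every Gaussian peacock in $\mathbb R^d$ on $T$ is carried by a Gaussian Markov martingale.*

*(iv) Every Gaussian peacock in $\mathbb R^d$ on $T$ is carried by some martingale.*

*Proof:* By Section 2, (ii) implies (iii). Clearly (iii) implies (iv), and Section 3 shows that (iv) implies (i). It remains to prove that (i) implies (ii). We first realize transition functions on dismantlable lattices, then on finite subsets of $T$, and finally take a limit.

*Dismantlable lattices.* Let $L$ be dismantlable and carry a transition function. Adjoin new least and greatest elements $0$ and $1$, with one-point state spaces. The transition function extends to them: $P_{0t}$ is the law $\mu_t$, and $P_{t1}$ is trivial.

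We realize it on $L_j\cup\{0,1\}$ by induction on $j$, starting from $L_0=\varnothing$. Let $x$ be the new element of $L_j$. If $x$ had two lower covers, it would be their join, and so it would lie in the sublattice $L_{j-1}$. Hence $x$ has a unique lower cover $a$ in $L_j\cup\{0,1\}$. In the same way it has a unique upper cover $b$. Thus $s<x$ implies $s\le a$, and $t>x$ implies $t\ge b$.

Consider the three-step Markov chain with initial law $\mu_a$ and kernels $P_{ax},P_{xb}$. By (2), its two end variables have the same joint law as the pair $(X_a,X_b)$ already constructed. Sample $X_x$ from the conditional law of the middle variable given the ends. That is, set $X_x=G(X_a,X_b,U)$ for a suitable measurable $G$ and a new independent uniform variable $U$.

Given $\mathcal F_a$, the law of $X_b$ is $P_{ab}(X_a,\cdot)$. Therefore
$$\mathbb P(X_x\in dv,\ X_b\in dw\mid\mathcal F_a)=P_{ax}(X_a,dv)\,P_{xb}(v,dw).\tag{7}$$
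We check (3) for $s<t$ in three cases.

* Suppose $s,t\ne x$. If $x\not\le s$, then $\mathcal F_s$ is unchanged. If $x\le s$, then $a,b\le s$, so $\mathcal F_s$ has been enlarged only by a function of its own variables and $U$. Since $U$ is independent of all earlier variables, (3) still holds.
* Suppose $t=x$. Then $s\le a$, and (7) gives $\mathbb E[f(X_x)\mid\mathcal F_a]=P_{ax}f(X_a)$. Conditioning on $\mathcal F_s$ and using (2) gives (3).
* Suppose $s=x$. Then $t\ge b$ and $\mathcal F_x=\mathcal F_a\vee\sigma(X_x)\subset\mathcal F_b$. The first case gives $\mathbb E[f(X_t)\mid\mathcal F_b]=P_{bt}f(X_b)$. By (7), the law of $X_b$ given $\mathcal F_x$ is $P_{xb}(X_x,\cdot)$. Again (2) gives (3).

This completes the induction.

*Finite subsets of $T$.* Let $S\subset T$ be finite, and let $L$ be its Dedekind–MacNeille completion. We claim that $L$ has no crown of order at least three.

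Suppose otherwise. Choose such a crown of least order $m$, and subject to this with as many entries in $S$ as possible. Some entry lies outside $S$, since $T$ is crown-free. By rotation and order duality we may assume that it is $a_1$.

Now $a_1$ is a join of elements of $S$, and $a_1\not\le b_3$. So some $s\in S$ has $s\le a_1$ and $s\not\le b_3$. If $s\le b_j$ for some $4\le j\le m$, take the least such $j$. Then $s,a_2,\dots,a_{j-1}$ and $b_2,\dots,b_j$ form, after relabelling, a crown of order $j-1$ with $3\le j-1<m$. If there is no such $j$, replacing $a_1$ by $s$ gives a crown with more entries in $S$. Both cases contradict our choice. Hence the claim holds, and $L$ is dismantlable.

Next we transfer the transition function to $L$. Let $\widehat T$ be $T$ with new least and greatest elements, again given one-point state spaces. There is no crown of order two, so any $a_1,a_2\le b_1,b_2$ in $\widehat T$ have an element between them. The same then holds for any two finite sets of which the first lies below the second: add the upper elements one at a time, and then the lower ones.

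We can therefore extend the identity on $S$ to an increasing map $\varphi:L\to\widehat T$, one element at a time. Each new value is chosen between the values already assigned below and above it. The laws $\mu_{\varphi(x)}$ and kernels $P_{\varphi(x)\varphi(y)}$ form a transition function on $L$, which we have shown can be realized.

Restricting that realization to $S$ preserves (3), by the tower property. Since the kernels preserve means, we obtain a martingale $X^S$ on $S$ with the required marginals.

*Passage to the limit.* Take an ultrafilter on the finite subsets of $T$ that contains $\{S:S\supset R\}$ for every finite $R$. For fixed $R$, the laws of $(X^S_t)_{t\in R}$ have fixed marginals, so they lie in a weakly compact set. Their limits along the ultrafilter are consistent. By Kolmogorov's extension theorem they define a process $X$ on $T$.

Let $r_1,\dots,r_j\le s\le t$, and let $g$ be bounded and continuous. The identity
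$$\mathbb E\big[(X_t-X_s)\,g(X_{r_1},\dots,X_{r_j})\big]=0$$
passes to the limit, because fixed integrable marginals give uniform integrability. Hence $X$ is a martingale carrying $(\mu_t)$. QED.

## 5 Multiparameter families

### 5.1 Example 1: Two parameters

A product of two totally ordered sets is a lattice, so it has no crown of order two. Suppose that it had a crown of order $m\ge3$. List the $a_i$ by increasing first coordinate. They are pairwise incomparable, so their second coordinates decrease. An element above two of them is then above all those listed in between. Each $b_j$ must therefore lie above a consecutive pair. But there are only $m-1$ consecutive pairs, while (4) requires $m$ distinct pairs.

Thus **every Gaussian peacock on $\mathbb R_+^2$, in any dimension, is carried by a Gaussian martingale**. We need neither commuting covariances nor positive rectangular increments, as a construction from a Brownian sheet would. For instance, the result applies to $A_{(s,t)}=(sB+tB')^{1/2}$ for any positive semidefinite $B,B'$.

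Regularity is inherited from the covariances. By (1),
$$\mathbb E|X_s-X_t|^2\le2\operatorname{tr}(A_s+A_t-2A_{s\wedge t})\qquad(s,t\in\mathbb R_+^2).$$
If $A$ is locally Hölder continuous, Kolmogorov's criterion gives a version with continuous paths.

### 5.2 Example 2: Three parameters

In $\mathbb R_+^3$, the three unit vectors and their three pairwise sums form a crown. Hence (5) gives a three-parameter Gaussian peacock in the plane that no martingale carries. The contrast between two and three parameters parallels the one between the dilation theorem of Andô [13] and the counterexample of Parrott [14].

### 5.3 Example 3: Infinitely divisible laws

Let $\mu_t$ be centred, integrable and infinitely divisible, with Gaussian part $A_t$ and Lévy measure $\nu_t$. Suppose that both increase with $t$. Convolution with the centred law having characteristics $(A_t-A_s,\nu_t-\nu_s)$ defines a martingale transition function. By Theorem 1, such a family is carried by a martingale on every crown-free poset, and in particular on $\mathbb R_+^2$.

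## 6 Information hierarchies

Let the state be $\theta\sim\mathcal N(0,\Gamma)$ in $\mathbb R^d$, with $\Gamma$ nonsingular. Each agent $t\in T$ has a linear Gaussian experiment with posterior covariance $\Gamma-A_t$. Higher agents are better informed in Blackwell's sense exactly when $(A_t)$ is increasing [15].

The hierarchy is *nested* if there are $\sigma$-fields $\mathcal G_t$, increasing in $t$, such that
$$\theta\mid\mathcal G_t\sim\mathcal N(X_t,\Gamma-A_t),\qquad X_t=\mathbb E[\theta\mid\mathcal G_t].$$
This is the Gaussian case of constructibility in [6].

**Corollary.** *For $d\ge2$, every Gaussian hierarchy on $T$ can be nested if and only if $T$ is crown-free.*

*Proof:* Let $T$ be crown-free. Adjoin a greatest element $\top$, which creates no crown, and put $A_\top=\Gamma$. Take the Gaussian martingale of Theorem 1, with $\theta=X_\top$ and $\mathcal G_t=\mathcal F_t$. Then $\theta-X_t$ is independent of $\mathcal G_t$ and has covariance $\Gamma-A_t$, as required.

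Conversely, the posterior means of a nested hierarchy form a martingale with covariances $A_t$. If $T$ has a crown, Section 3 excludes this for a small multiple of (5), padded with zeros. QED.

## 7 The cost of a martingale on an arbitrary index set

When no martingale exists, we can ask for one with larger covariances. The *distortion* of a Gaussian peacock is the infimum of those $\kappa$ for which some centred martingale satisfies
$$A_t\preceq\operatorname{Cov}(X_t)\preceq\kappa A_t\qquad(t\in T).\tag{8}$$
Let $\kappa_d(N)$ be the supremum of the distortion over Gaussian peacocks in $\mathbb R^d$ on posets with at most $N$ elements. The Brownian construction gives $\kappa_1(N)=1$.

**Theorem 2.** *As $N\to\infty$,*
$$\kappa_2(N)=\Theta(\log^2N),\qquad\kappa_3(N)=N^{1/2+o(1)},\qquad\kappa_4(N)=N^{2/3+o(1)}.$$
*For every fixed $d\ge3$, $\kappa_d(N)\le N^{(d-2)/(d-1)+o(1)}$.*

The proof, in Sections 7.1 and 7.2, relates distortion to factoring the numbers $\langle y,u\rangle$ through Hilbert space, on those pairs with $|\langle y,u\rangle|\le1$. Factorization norms, range decompositions and Fourier lower bounds are familiar tools in discrepancy theory [16]. The planar case is related to the logarithmic growth of triangular truncation [17].

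### 7.1 Upper bounds

*Reduction to a factorization.* Write each $A_t$ as a sum of at most $d$ matrices $u_{ti}u_{ti}^{\mathrm T}$. Let $\mathcal U$ be the set of the at most $dN$ nonzero vectors $u_{ti}$. Suppose that we have Hilbert space vectors $h_u$ for $u\in\mathcal U$, and $\zeta_y$ for $y\in\mathbb R^d$, such that
$$\|h_u\|^2\le\alpha,\qquad\|\zeta_y\|^2\le\beta,\qquad\langle\zeta_y,h_u\rangle=\langle y,u\rangle\ \text{ whenever }|\langle y,u\rangle|\le1.\tag{9}$$
We claim that the distortion is at most $d\alpha\beta$.

Realize the $h_u$ as centred jointly Gaussian variables with the same inner products. Let $H_t$ be the span of the $h_{u_{si}}$ with $s\le t$. If $y^{\mathrm T}A_ty\le1$, then $|\langle y,u_{si}\rangle|\le1$ for all $s\le t$. By (9) and scaling, for every $y$ the rule $h_{u_{si}}\mapsto\langle y,u_{si}\rangle$ defines a linear functional on $H_t$. Its squared norm is at most $\beta\,y^{\mathrm T}A_ty$.

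The element of $H_t$ representing this functional is linear in $y$, so we may write it as $\langle y,X_t\rangle$. Thus
$$\operatorname{Cov}(X_t)\preceq\beta A_t,\qquad\mathbb E[X_th_{u_{si}}]=u_{si}\quad(s\le t).$$
For $s\le t$ the coordinates of $X_t-X_s$ are therefore orthogonal to $H_s$. This gives (1), so $X$ is a martingale.

By the Cauchy–Schwarz inequality, $u_{ti}u_{ti}^{\mathrm T}\preceq\alpha\operatorname{Cov}(X_t)$. Summing over $i$ gives $A_t\preceq d\alpha\operatorname{Cov}(X_t)$. Multiplying $X$ by $\sqrt{d\alpha}$ proves the claim.

*A scalar factorization.* For $\lambda>0$ and $\rho\ne0$, define unit vectors in $L^2(0,\infty)$ by
$$w(\lambda)=\lambda^{-1}\mathbf 1_{(0,\lambda^2)},\qquad w'(\rho)=\rho\,\mathbf 1_{(0,\rho^{-2})},$$
and put $w(0)=w'(0)=0$. Then
$$\langle w'(\rho),w(\lambda)\rangle=\lambda\rho\qquad\text{whenever }|\lambda\rho|\le1.\tag{10}$$

Let $p=d-1$. After a rotation and changes of sign, every $u\in\mathcal U$ is a positive multiple of a vector $(1,z_u)$ with $z_u\in\mathbb R^p$. Each $y$ defines an affine function $\ell_y(z)=\langle y,(1,z)\rangle$. We say that $y$ *splits* a polytope if $\ell_y$ takes both strictly positive and strictly negative values on it.

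Let $\Delta$ be a polytope with at most $C$ vertices $g_i$. If $z_u\in\Delta$, write $u=\sum_i\lambda_i(1,g_i)$ with $\lambda_i\ge0$, and put
$$h_u^\Delta=\bigoplus_iw(\lambda_i),\qquad\zeta_y^\Delta=\bigoplus_iw'(\ell_y(g_i)).$$
Suppose that $y$ does not split $\Delta$ and that $|\langle y,u\rangle|\le1$. The terms of $\langle y,u\rangle=\sum_i\lambda_i\ell_y(g_i)$ then have a common sign, so each is at most one in absolute value. By (10),
$$\langle\zeta_y^\Delta,h_u^\Delta\rangle=\langle y,u\rangle.\tag{11}$$

*Partition trees.* Take a rooted tree that recursively partitions the distinct points $z_u$. To each node attach a polytope, with at most $C$ vertices, containing the points of that node. The polytope of a leaf is its single point.

For each $y$, select the first unsplit node on every branch. Each $z_u$ belongs to exactly one selected node. In a direct sum indexed by the nodes, let $h_u$ have component $h_u^\Delta$ at every node to which $z_u$ belongs. Let $\zeta_y$ have component $\zeta_y^\Delta$ at every selected node. All other components are zero. By (11) we obtain (9), with
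$$\alpha\le C\,(1+\text{depth}),\qquad\beta\le C\max_y(\text{number of selected nodes}).$$

For $p=1$, sort the points and halve repeatedly, using their convex hulls as polytopes. The depth is $O(\log N)$, and each $y$ splits at most one node at each depth. Both $\alpha$ and $\beta$ are thus $O(\log N)$, which gives $\kappa_2(N)=O(\log^2N)$.

For $p\ge2$ we use Matoušek's partition theorem [18]. It states that, for $r\ge2$, any $n\ge2r$ points in $\mathbb R^p$ can be divided into at most $r$ classes of at most $4n/r$ points. Each class lies in a simplex, and every hyperplane crosses (meets without containing) at most $Cr^{1-1/p}$ of these simplices. Intersecting the simplices with one large bounded simplex, and taking closures, gives polytopes of the kind we need.

Apply this recursively with a large constant $r$, dividing sets of fewer than $2r$ points into singletons. The depth is $O(\log N)$. The largest number $q(n)$ of selected nodes in a subtree with at most $n$ points satisfies
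$$q(n)\le r+Cr^{1-1/p}\,q(4n/r).$$
For any $\varepsilon>0$, a sufficiently large $r$ gives $q(n)=O(n^{1-1/p+\varepsilon})$. This proves the remaining upper bounds.

### 7.2 Lower bounds

*A test matrix.* Let $\mathcal U$ and $\mathcal Y$ be finite families of nonzero vectors in $\mathbb R^d$. Let $K=(K_{yu})$ be a nonzero real matrix that vanishes unless $|\langle y,u\rangle|\le1$, and write $\|K\|$ for its operator norm. We claim that
$$\kappa_d(|\mathcal U|+|\mathcal Y|)\ge\frac{\big(\sum_{y,u}K_{yu}\langle y,u\rangle\big)^2}{2\,\|K\|^2\,|\mathcal U|\,|\mathcal Y|}.\tag{12}$$

Order the disjoint union of the two families by putting $u<y$ when $|\langle y,u\rangle|\le1$. Choose $\varepsilon>0$ with $\varepsilon|u|^2\le\frac12$ for all $u$, and set
$$A_u=uu^{\mathrm T},\qquad A_y=\big(\tfrac12yy^{\mathrm T}+\varepsilon I\big)^{-1}.$$
If $u<y$, then $u^{\mathrm T}A_y^{-1}u\le1$, and hence $A_u\preceq A_y$. So this is a Gaussian peacock. Also $y^{\mathrm T}A_yy\le2$.

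Let $X$ satisfy (8). Then $X_u=u\,\xi_u$ with $\operatorname{Var}\xi_u\ge1$. Put $h_u=\xi_u/\operatorname{Var}\xi_u$ and $\zeta_y=\langle y,X_y\rangle$. We have $\mathbb Eh_u^2\le1$ and $\mathbb E\zeta_y^2\le2\kappa$. The martingale property gives $\mathbb E[\zeta_yh_u]=\langle y,u\rangle$ for $u<y$. Therefore
$$\Big|\sum K_{yu}\langle y,u\rangle\Big|=\Big|\mathbb E\sum K_{yu}\zeta_yh_u\Big|\le\|K\|\sqrt{2\kappa|\mathcal Y|\,|\mathcal U|},$$
which proves (12).

*Dimension two.* Let $R=4^m$. For integers $1\le i,j\le m$, $1\le c\le R$ and $-R<x\le2R$, take
$$u=2^{-i}(1,x),\qquad y=2^{-j}(-c,1),\qquad K_{yu}=\psi_{i+j}(x-c),$$
where $\psi_k(n)=2^{-k}\operatorname{sgn}(n)\mathbf 1_{\{|n|\le2^k\}}$. Since $\langle y,u\rangle=2^{-(i+j)}(x-c)$, the support condition holds. For each $(c,i,j)$, with $k=i+j$,
$$\sum_xK_{yu}\langle y,u\rangle=4^{-k}\,2^k(2^k+1)\ge1.$$
The full sum is therefore at least $Rm^2$.

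To bound $\|K\|$, let $x$ and $c$ range over $\mathbb Z$ and take Fourier series. At frequency $\omega$, with $0<|\omega|\le\frac12$, we obtain the $m\times m$ matrix $(\widehat\psi_{i+j}(\omega))$. Each antidiagonal is a scalar multiple of a partial permutation matrix. Hence the norm is at most $\sum_k|\widehat\psi_k(\omega)|$. Moreover,
$$|\widehat\psi_k(\omega)|=2^{1-k}\Big|\sum_{n=1}^{2^k}\sin2\pi\omega n\Big|\le\min\Big\{4\pi\,2^k|\omega|,\ \frac1{2^k|\omega|}\Big\}.$$
The sum over $k$ is bounded uniformly in $\omega$, so $\|K\|\le C$.

As $|\mathcal U|=3Rm$ and $|\mathcal Y|=Rm$, inequality (12) gives $\kappa_2(4m4^m)\ge m^2/C$. This is the required bound.

*Dimensions three and four.* Let $p=d-1\in\{2,3\}$, and let $R$ be a positive integer. Take $z,j\in\{1,\dots,R\}^{p-1}$, and integers $1\le c\le R$ and $-1\le x\le3R+2$. Put
$$u=(1,x,z),\qquad y=\tfrac12(-c,1,-j/R),\qquad K_{yu}=\phi\big(x-c-\langle j,z\rangle/R\big).$$
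Here $\phi$ is a fixed smooth odd function, supported in $[-2,2]$ and positive on $(0,2)$. The argument of $\phi$ equals $2\langle y,u\rangle$, so the support condition holds.

The function $\tau\mapsto\sum_{x\in\mathbb Z}(x-\tau)\phi(x-\tau)$ is continuous, periodic and strictly positive. Our range of $x$ includes all its nonzero terms at $\tau=c+\langle j,z\rangle/R$. Hence
$$\sum K_{yu}\langle y,u\rangle\ge R^{2p-1}/C,\qquad|\mathcal U|,|\mathcal Y|\le CR^p.\tag{13}$$

Again let $x$ and $c$ range over $\mathbb Z$ and take Fourier series. By Poisson summation, the matrix at frequency $\omega$ is
$$\sum_{\eta\in\omega+\mathbb Z}\widehat\phi(\eta)\,F(\eta)^{\otimes(p-1)},\qquad F(\eta)=\big(e^{-2\pi\mathrm i\eta jz/R}\big)_{1\le j,z\le R}.\tag{14}$$

We now use the large sieve inequality [19]. It states that if real numbers $\gamma_j$ are $\delta$-separated modulo one, then the matrix $(e^{2\pi\mathrm i\gamma_jz})$, with $1\le z\le R$, has squared norm at most $R+\delta^{-1}$.

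For $\eta\ne0$, divide the rows of $F(\eta)$ into at most $2|\eta|+1$ consecutive blocks of length at most $\lceil R/(2|\eta|)\rceil$. Within each block, the numbers $\eta j/R$ are $|\eta|/R$-separated modulo one. Thus
$$\|F(\eta)\|^2\le(2|\eta|+1)(R+R/|\eta|)\le4R\big(|\eta|+|\eta|^{-1}\big).$$
The function $\widehat\phi$ decays rapidly, and $|\widehat\phi(\eta)|\le C|\eta|$ because $\phi$ is odd. Since $p\le3$, the norm of (14) is at most $CR^{(p-1)/2}$, uniformly in $\omega$. Hence $\|K\|^2\le CR^{p-1}$.

Combining this with (12) and (13) gives $\kappa_d(CR^p)\ge R^{p-1}/C$. The exponent $(p-1)/p$ matches the upper bound, and Theorem 2 follows. QED.

## 8 Discussion

### 8.1 Summary

We have determined the index sets on which Kellerer's theorem holds for Gaussian laws. On the line it holds for every poset. In every higher dimension it holds exactly for the crown-free posets, and a single family of $2\times2$ matrices witnesses each failure. On crown-free posets, consistent martingale kernels always suffice, whether or not the laws are Gaussian. On general posets no constant inflation repairs the failure. The worst-case cost is the square of a logarithm in the plane, and polynomial from dimension three onwards.

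### 8.2 Application to information design

The forest condition of [6] excludes even the simplest hierarchy with two ranking criteria, such as seniority and date. For Gaussian experiments, every hierarchy given by two totally ordered criteria can be nested. A designer can then give each agent all the signals of the agents below, without changing the informativeness of anyone's experiment. With three criteria this can be impossible, even for a two-dimensional state.

### 8.3 Final remarks

Theorem 1 is complete in every dimension, but Theorem 2 is not. For $d\ge5$, padding with zeros and the upper bound place $\kappa_d(N)$ between $N^{2/3}/C$ and $N^{(d-2)/(d-1)+o(1)}$. We have not determined the exponent. Our lower bounds also use posets chosen for the purpose. We do not know whether the distortion of three-parameter Gaussian peacocks is bounded in each fixed dimension.

## References

[1] V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965), 423–439.

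[2] H. G. Kellerer, Markov-Komposition und eine Anwendung auf Martingale, *Math. Ann.* 198 (1972), 99–122.

[3] F. Hirsch and B. Roynette, On $\mathbb R^d$-valued peacocks, *ESAIM Probab. Stat.* 17 (2013), 444–454.

[4] F. Hirsch, C. Profeta, B. Roynette and M. Yor, *Peacocks and Associated Martingales, with Explicit Constructions*, Springer, 2011.

[5] N. Juillet, Peacocks parametrised by a partially ordered set, *Séminaire de Probabilités XLVIII*, Springer, 2016, 13–32.

[6] B. Brooks, A. Frankel and E. Kamenica, Information hierarchies, *Econometrica* 90 (2022), 2187–2214.

[7] D. Kelly and I. Rival, Crowns, fences, and dismantlable lattices, *Canad. J. Math.* 26 (1974), 1257–1271.

[8] M. Ajtai, On a class of finite lattices, *Period. Math. Hungar.* 4 (1973), 217–220.

[9] R. V. Kadison, Order properties of bounded self-adjoint operators, *Proc. Amer. Math. Soc.* 2 (1951), 505–510.

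[10] J. A. Fill and M. Machida, Stochastic monotonicity and realizable monotonicity, *Ann. Probab.* 29 (2001), 938–978.

[11] K. R. Davidson, When locally contractive representations are completely contractive, *J. Funct. Anal.* 128 (1995), 186–225.

[12] A. P. Donsig, Dilations of limit algebras and interpolating spectrum, *Pacific J. Math.* 184 (1998), 75–93.

[13] T. Andô, On a pair of commutative contractions, *Acta Sci. Math. (Szeged)* 24 (1963), 88–90.

[14] S. Parrott, Unitary dilations for commuting contractions, *Pacific J. Math.* 34 (1970), 481–490.

[15] O. H. Hansen and E. N. Torgersen, Comparison of linear normal experiments, *Ann. Statist.* 2 (1974), 367–373.

[16] J. Matoušek, A. Nikolov and K. Talwar, Factorization norms and hereditary discrepancy, *Int. Math. Res. Not.* (2020), 751–780.

[17] S. Kwapień and A. Pełczyński, The main triangle projection in matrix spaces and its applications, *Studia Math.* 34 (1970), 43–68.

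[18] J. Matoušek, Efficient partition trees, *Discrete Comput. Geom.* 8 (1992), 315–334.

[19] H. L. Montgomery and R. C. Vaughan, The large sieve, *Mathematika* 20 (1973), 119–134.
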